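\documentclass[a4paper,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Rate-Dependent Asymptotics of Channel Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hassani, Mori, Tanaka and Urbanke determined, up to a rate-dependent Gaussian term, how fast the Bhattacharyya process $\{Z_n\}$ of a polar code with an $\ell\times\ell$ kernel approaches $0$ and $1$. We give a short proof of their theorem. A telescoping sum shows that $-\log Z_n$, divided by the product of the partial distances met along the path, converges almost surely. Fatou's lemma shows that the limit is positive on the good channels. The central limit theorem then gives the direct part and the converse together, with no bootstrapping and no prior estimate of the speed of polarization.

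The statement near $1$ is obtained without the ordering assumption of the original theorem. The lower bound on the MAP error probability follows as well.
\end{abstract}

\section{Introduction}
\subsection{Polar Codes}
\IEEEPARstart{T}{he} polar codes of Ar{\i}kan~\cite{Ari09} reach the capacity of every binary-input memoryless symmetric (BMS) channel under successive cancellation (SC) decoding. They are built from a kernel, which is an invertible $\ell\times\ell$ matrix $G$ over $\mathrm{GF}(2)$ with rows $g_0,\dots,g_{\ell-1}$. The kernel is \emph{polarizing} if it cannot be made upper triangular by permuting its columns~\cite{KSU}, and we assume this throughout. A polar code of block-length $N=\ell^n$ is spanned by some of the rows of the Kronecker power $G^{\otimes n}$. The channel determines which rows are used, as we recall next.

\subsection{Channel Polarization}\label{sec:pol}
Let $W$ be a BMS channel with capacity $I(W)$ and Bhattacharyya parameter
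\begin{equation*}
Z(W)=\sum_y\sqrt{W(y|0)W(y|1)}.
\end{equation*}
We have $0<Z(W)<1$ exactly when $0<I(W)<1$. The least probability of error in guessing a uniform input from the output satisfies~\cite{KSU}
\begin{equation}\label{eq:Pe}
P_e(W)\ge\tfrac12\Bigl(1-\sqrt{1-Z(W)^2}\Bigr)\ge\tfrac14Z(W)^2 .
\end{equation}

Draw $U_0^{\ell-1}=(U_0,\dots,U_{\ell-1})$ uniformly from $\{0,1\}^\ell$. Send the bits $C_0^{\ell-1}=U_0^{\ell-1}G$ through independent copies of $W$, and call the outputs $Y_0^{\ell-1}$. For $0\le i\le\ell-1$, the channel from $U_i$ to $(U_0^{i-1},Y_0^{\ell-1})$ is again BMS and is denoted by $W^i$. With $B_0,B_1,\dots$ independent and uniform on $\{0,\dots,\ell-1\}$, set
\begin{equation*}
W_0=W,\qquad W_{n+1}=W_n^{B_n},\qquad Z_n=Z(W_n).
\end{equation*}
The sequence $\{Z_n\}$ is the \emph{Bhattacharyya process} of $W$. Each of the $N$ values of $(B_0,\dots,B_{n-1})$ labels a channel $W_n$ and a row $g_{B_{n-1}}\otimes\dots\otimes g_{B_0}$ of $G^{\otimes n}$. The polar code of rate $R$ uses the $\lfloor NR\rfloor$ rows for which $Z_n$ is smallest.

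\subsection{Problem Formulation and Relevant Work}
The error probability of SC decoding is governed by the largest $Z_n$ among the chosen rows, that is, by the $R$-quantile of $Z_n$. The problem is to find this quantile for large $n$. The answer involves the following parameters.

\begin{definition}[Partial Distances]
Let $K$ be an invertible binary $\ell\times\ell$ matrix with rows $k_0,\dots,k_{\ell-1}$. Its \emph{partial distance} $D_i(K)$ is the least Hamming weight in the coset $k_i+\langle k_{i+1},\dots,k_{\ell-1}\rangle$, where $\langle\cdot\rangle$ denotes linear span. We write $E(K)$ and $V(K)$ for the mean and the variance of $\log_\ell D_{B_0}(K)$.
\end{definition}

For $0<R<I(W)<1$ the quantile is $2^{-\ell^{nE(G)+o(n)}}$. This first-order result is due to Ar{\i}kan and Telatar~\cite{AT09} for $\ell=2$, and to Korada, \c{S}a\c{s}o\u{g}lu and Urbanke~\cite{KSU} in general. The rate enters in the next term, of order $\sqrt n$. That term was found by Tanaka and Mori~\cite{TM10} and by Hassani and Urbanke~\cite{HU10}, and their joint paper~\cite{HMTU} contains the general theorem that we reprove here.

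The proof in~\cite{HMTU} has three parts. It first establishes the first-order result. It then bootstraps that result from a time of order $\log n$ to obtain the direct part. Finally, it proves the converse by a separate argument with three successive limits. Tal~\cite{Tal} gave a simple proof of the first-order result, in an almost sure form. That proof lowers each partial distance by a small constant, which costs a term linear in $n$, and so it does not reach the $\sqrt n$ term.

We replace the three parts by one almost sure limit (Lemma~\ref{lem:limit}), followed by the central limit theorem. The closest earlier argument that we know is in~\cite[Section III-A]{HU10}. There, for $\ell=2$, the product of the partial distances is factored out of a comparison process, leaving a random series of the same kind as our $T_n$. Its tail is bounded through a decomposition into runs and an exponential moment. This is then combined with a quantitative polarization estimate and a separate converse. Our observation is that the mean of the series, a geometric sum, is all that is needed, and that it controls the process itself from both sides, for every kernel.

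Two other ingredients are classical. Normalizing a logarithm and telescoping is the usual way to treat deterministic doubly exponential recurrences; see, e.g.,~\cite{AS}. That the central limit theorem survives conditioning on a fixed event is due to R\'enyi~\cite{Renyi}, and we include a proof of the case that we use.

Section~\ref{sec:results} states the results and Section~\ref{sec:proof} proves them. The Appendix verifies two facts about a single application of the kernel. Logarithms without a subscript are binary.

\section{Main Results}\label{sec:results}
Let $Q(t)$ be the probability that a standard normal variable exceeds $t$, and let $H=[g_{\ell-1}^{\rm T},\dots,g_0^{\rm T}]^{-1}$.

\begin{theorem}[{cf.~\cite[Theorem 3]{HMTU}}]\label{thm:main}
Let $G$ be a polarizing kernel, let $W$ be a BMS channel with $0<I(W)<1$, and let $f(n)=o(\sqrt n)$.
\begin{enumerate}
\item If $0<R<I(W)$, then
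\begin{equation*}
\lim_{n\to\infty}\Prob\left(Z_n\le2^{-\ell^{nE(G)+\sqrt{nV(G)}\,Q^{-1}\left(\frac{R}{I(W)}\right)+f(n)}}\right)=R.
\end{equation*}
\item If $0<R'<1-I(W)$, then
\begin{equation*}
\lim_{n\to\infty}\Prob\left(Z_n\ge1-2^{-\ell^{nE(H)+\sqrt{nV(H)}\,Q^{-1}\left(\frac{R'}{1-I(W)}\right)+f(n)}}\right)=R'.
\end{equation*}
\end{enumerate}
\end{theorem}

\emph{Discussion:} The condition $0<I(W)<1$ is implicit in~\cite{HMTU}, where the processes take values in $(0,1)$. It is necessary, since otherwise $Z_n$ is constant. In~\cite{HMTU} the second part also assumes that the partial distances of $H$ are monotone, which we do not need. Our proof gives more than the limit law: for almost every path with $Z_n\to0$, there is a number $M\in(0,\infty)$ such that
\begin{equation*}
-\log Z_n=(M+o(1))\prod_{k=0}^{n-1}D_{B_k}(G).
\end{equation*}

The second result concerns the block error probability $\Prob_e^{\rm MAP}(N,R)$ of the polar code under maximum a-posteriori (MAP) decoding. Let $w_i$ be the Hamming weight of $g_i$, and let $E_w(G)$ and $V_w(G)$ be the mean and the variance of $\log_\ell w_{B_0}$.

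\begin{theorem}[{\cite[Theorem 4]{HMTU}}]\label{thm:map}
For $0<R<I(W)<1$ and $N=\ell^n$,
\begin{equation*}
\log_\ell\bigl(-\log\Prob_e^{\rm MAP}(N,R)\bigr)\le nE_w(G)+\sqrt{nV_w(G)}\,Q^{-1}\!\left(\frac{R}{I(W)}\right)+o(\sqrt n).
\end{equation*}
\end{theorem}

\emph{Discussion:} The original proof passes through a two-dimensional version of Theorem~\ref{thm:main}. Ours uses the one-dimensional central limit theorem and does not depend on Theorem~\ref{thm:main}.

\section{Proof of the Main Result}\label{sec:proof}
\subsection{Preliminaries}
We start from the facts that~\cite{HMTU} also takes as given. The first is polarization itself, with no information on its speed~\cite[Section III]{KSU},~\cite[Lemma 5.4]{Kor}:
\begin{equation}\label{eq:pol}
Z_n\to Z_\infty\in\{0,1\}\ \text{almost surely},\qquad\Prob(Z_\infty=0)=I(W).
\end{equation}
The others concern one step of the process. For every BMS channel $W$ and every $i$,
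\begin{gather}
Z(W)^{D_i(G)}\le Z(W^i)\le2^\ell Z(W)^{D_i(G)},\label{eq:G}\\
\tfrac12(1-Z(W))^{D_{\ell-1-i}(H)}\le1-Z(W^i)\le4^\ell(1-Z(W))^{D_{\ell-1-i}(H)}.\label{eq:H}
\end{gather}
The bounds~\eqref{eq:G} are in~\cite[Section IV]{KSU}. Bounds of the form~\eqref{eq:H} are quoted in~\cite{HMTU} under the monotonicity assumption.\footnote{They are printed there with $D_i(H)$. With $H$ as defined above, the index has to be reversed, as the case $\ell=2$ shows. This does not affect $E(H)$ or $V(H)$.} In order to remove that assumption, we prove~\eqref{eq:H} in the Appendix. We also check there that $V(G)>0$ and $V(H)>0$.

\subsection{Proof of Theorem~\ref{thm:main}}
The following setting covers both parts of the theorem.

\begin{definition}\label{def:X}
Let $s:\{0,\dots,\ell-1\}\to[1,\infty)$ be non-constant, and put $S_n=s(B_n)$ and $\Pi_n=S_0\cdots S_{n-1}$, with $\Pi_0=1$. Let $X_n\in(0,1)$ be a function of $B_0,\dots,B_{n-1}$, and put $L_n=-\log X_n$. We require:
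\begin{itemize}
\item[(a1)] $X_n\to X_\infty\in\{0,1\}$ almost surely, and $\cA=\{X_\infty=0\}$ has positive probability.
\item[(a2)] $|L_{n+1}-S_nL_n|\le a$ for all $n$, where $a$ is a constant.
\end{itemize}
\end{definition}

By~\eqref{eq:pol}--\eqref{eq:H}, these requirements are met, with $a=2\ell$, by
\begin{equation}\label{eq:two}
X_n=Z_n,\quad s(i)=D_i(G),\qquad\text{and by}\qquad X_n=1-Z_n,\quad s(i)=D_{\ell-1-i}(H).
\end{equation}
Note that the lower bounds in~\eqref{eq:G} and~\eqref{eq:H} keep $Z_n$ inside $(0,1)$.

The idea is as follows. If $a$ were zero, we would have $L_n=L_0\Pi_n$, and $\log L_n$ would be a random walk. An error of size $a$ at step $k$ has the same effect as a change of $a/\Pi_{k+1}$ in the initial value. These changes are summable, so all the errors together merely replace $L_0$ by a random constant.

\begin{lemma}\label{lem:limit}
Almost surely, $L_n/\Pi_n$ converges to a finite limit $M$, and $M>0$ on $\cA$.
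\end{lemma}
\begin{IEEEproof}
Let $\rho=\Exp[1/S_0]<1$. By independence, for every $n$ the series
\begin{equation*}
T_n=\frac1{S_n}+\frac1{S_nS_{n+1}}+\frac1{S_nS_{n+1}S_{n+2}}+\cdots
\end{equation*}
has mean $\rho/(1-\rho)$. Hence, almost surely, every $T_n$ is finite and, by Fatou's lemma, so is $\liminf_nT_n$. Dividing (a2) by $\Pi_{k+1}$ gives
\begin{equation*}
\left|\frac{L_{k+1}}{\Pi_{k+1}}-\frac{L_k}{\Pi_k}\right|\le\frac a{\Pi_{k+1}}.
\end{equation*}
The sum of the right-hand side over $k\ge n$ is $aT_n/\Pi_n$. Therefore $L_n/\Pi_n$ has a finite limit $M\ge0$, and
\begin{equation*}
|L_n-M\Pi_n|\le aT_n\qquad\text{for all }n.
\end{equation*}
If $M=0$, this gives $\liminf_nL_n<\infty$. But $L_n\to\infty$ on $\cA$.
\end{IEEEproof}

\begin{lemma}[R\'enyi~\cite{Renyi}]\label{lem:clt}
Let $\xi$ be a real function on $\{0,\dots,\ell-1\}$ such that $\xi(B_0)$ has mean $\mu$ and variance $\sigma^2>0$. Under $\Prob(\,\cdot\,|\,\cA)$,
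\begin{equation*}
\Gamma_n=\frac1{\sigma\sqrt n}\sum_{k=0}^{n-1}(\xi(B_k)-\mu)
\end{equation*}
converges in distribution to a standard normal variable.
\end{lemma}
\begin{IEEEproof}
Let $\Gamma_n'$ be $\Gamma_n$ with its first $m=\lfloor n^{1/4}\rfloor$ summands deleted, so that $\Gamma_n-\Gamma_n'\to0$ uniformly. The event $\cA_m=\{X_m\le1/2\}$ is independent of $\Gamma_n'$, and $\Prob(\cA_m\triangle\cA)\to0$ by (a1). The central limit theorem gives, for every $t$,
\begin{equation*}
\Prob(\cA\cap\{\Gamma_n'\ge t\})=\Prob(\cA_m)\,\Prob(\Gamma_n'\ge t)+o(1)\to\Prob(\cA)\,Q(t).
\end{equation*}
This proves the claim for $\Gamma_n'$, and hence for $\Gamma_n$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Take $\xi=\log_\ell s$, so that $\mu>0$, and write
\begin{equation*}
\Lambda_n=\frac{\log_\ell L_n-n\mu-f(n)}{\sigma\sqrt n}=\Gamma_n+\frac{\log_\ell(L_n/\Pi_n)-f(n)}{\sigma\sqrt n}.
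\end{equation*}
On $\cA$, the last fraction tends to $0$ almost surely by Lemma~\ref{lem:limit}. By Lemma~\ref{lem:clt} and Slutsky's theorem, $\Prob(\Lambda_n\ge t\,|\,\cA)\to Q(t)$. Outside $\cA$, almost surely $L_n\to0$ and thus $\Lambda_n\to-\infty$. Hence
\begin{equation}\label{eq:X}
\Prob\left(X_n\le2^{-\ell^{n\mu+t\sigma\sqrt n+f(n)}}\right)=\Prob(\Lambda_n\ge t)\to\Prob(\cA)\,Q(t).
\end{equation}
For the two processes in~\eqref{eq:two}, the triple $(\mu,\sigma^2,\Prob(\cA))$ equals $(E(G),V(G),I(W))$ and $(E(H),V(H),1-I(W))$, respectively. Take $t=Q^{-1}(R/I(W))$ in the first case and $t=Q^{-1}(R'/(1-I(W)))$ in the second.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:map}}
Take $X_n=Z_n$, so that $\cA=\{Z_\infty=0\}$, and fix $v>Q^{-1}(R/I(W))$. Let $\mathcal I_n$ be the event that the row labelled by $(B_0,\dots,B_{n-1})$ is chosen for the code. Since $\Prob(Z_n\le1/2)\to I(W)>R$, we have $\mathcal I_n\subseteq\{Z_n\le1/2\}$ for large $n$. Together with~\eqref{eq:pol}, this gives $\Prob(\cA\cap\mathcal I_n)\to R$.

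The row in question has weight $\prod_{k<n}w_{B_k}$. If $V_w(G)>0$, Lemma~\ref{lem:clt} with $\xi(i)=\log_\ell w_i$ gives $\Prob(\cA\cap\{\Gamma_n\ge v\})\to I(W)Q(v)<R$. So, for large $n$, some chosen row $c$ has $\Gamma_n<v$, and its weight $w$ satisfies
\begin{equation}\label{eq:w}
\log_\ell w\le nE_w(G)+v\sqrt{nV_w(G)}.
\end{equation}
If $V_w(G)=0$, every row satisfies~\eqref{eq:w}.

Now reveal to the decoder the unordered pair $\{x,x+c\}$, where $x$ is the transmitted word. This cannot increase the MAP error probability. What remains is to guess a uniform bit from $w$ uses of $W$, a channel with Bhattacharyya parameter $Z(W)^w$. By~\eqref{eq:Pe}, $\Prob_e^{\rm MAP}(N,R)\ge Z(W)^{2w}/4$, and therefore
\begin{equation*}
\log_\ell\bigl(-\log\Prob_e^{\rm MAP}(N,R)\bigr)\le\log_\ell w+\log_\ell\bigl(2-2\log Z(W)\bigr).
\end{equation*}
Since $v>Q^{-1}(R/I(W))$ was arbitrary, the theorem follows from~\eqref{eq:w}.\hfill\IEEEQED

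\appendix
Let $h_0,\dots,h_{\ell-1}$ be the rows of $H$. By the definition of $H$,
\begin{equation}\label{eq:dual}
h_kg_j^{\rm T}=1\quad\text{if and only if}\quad k+j=\ell-1.
\end{equation}

\begin{lemma}
If $G$ is polarizing, then $V(G)>0$ and $V(H)>0$.
\end{lemma}
\begin{IEEEproof}
Every invertible matrix has $D_0=1$, since some unit vector lies outside the span of its last $\ell-1$ rows. Zero variance therefore means that all partial distances equal $1$. By induction on $k$, the last $k$ rows then span a coordinate subspace for every $k$. For $G$, this would make a column permutation upper triangular. By~\eqref{eq:dual}, the span of the last $k$ rows of $H$ is the orthogonal complement of the span of the last $\ell-k$ rows of $G$. So if $H$ had this property, $G$ would have it too.
\end{IEEEproof}

\begin{lemma}\label{lem:H}
The bounds~\eqref{eq:H} hold for every invertible $G$.
\end{lemma}

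\emph{Remark:} The upper bound is proved by a second-moment form of the comparison with an erasure channel, as in Polyanskiy and Wu~\cite[Section 6]{PW}. A related upper bound for a different channel parameter is given by Wang and Duursma~\cite[Theorem 10]{WD}.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:H}]
Use the notation of Section~\ref{sec:pol}, and put $z=Z(W)$ and $d=D_{\ell-1-i}(H)$. By~\eqref{eq:dual}, $U_j=C_0^{\ell-1}h_{\ell-1-j}^{\rm T}$. Thus $d$ is the least size of a set $J$ such that $U_i+\sum_{j\in J}C_j$ is a linear function of $U_0^{i-1}$.

For a uniform bit $U$ and an observation $O$, let $\Delta=\Exp[(-1)^U|O]$ and $\eta(U|O)=\Exp[\Delta^2]$. By Jensen's inequality, discarding part of $O$ cannot increase $\eta$. The channel from $U$ to $O$ has Bhattacharyya parameter $Z=\Exp\sqrt{1-\Delta^2}$. Since $1-x\le\sqrt{1-x}\le1-x/2$ on $[0,1]$,
\begin{equation}\label{eq:eta}
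\tfrac12\eta(U|O)\le1-Z\le\eta(U|O).
\end{equation}
It therefore suffices to show that $\eta_i=\eta(U_i|U_0^{i-1},Y_0^{\ell-1})$ lies between $(1-z)^d$ and $4^\ell(1-z)^d$.

\emph{Lower bound.} Take a set $J$ of size $d$ as above and let $P=\sum_{j\in J}C_j$. The pairs $(C_j,Y_j)$ are independent, so by~\eqref{eq:eta}
\begin{equation*}
\eta_i=\eta(P|U_0^{i-1},Y_0^{\ell-1})\ge\eta(P|Y_0^{\ell-1})=\prod_{j\in J}\eta(C_j|Y_j)\ge(1-z)^d .
\end{equation*}

\emph{Upper bound.} We claim that if $Y_j$ is independent of $(U_i,O)$ given $C_j$, then
\begin{equation}\label{eq:erase}
\eta(U_i|O,Y_j)\le z^2\,\eta(U_i|O)+(1-z^2)\,\eta(U_i|O,C_j).
\end{equation}
To see this, condition throughout on a value of $O$, and let $p=1-q$ be the probability that $C_j=1$. Write $\Exp[(-1)^{U_i}|C_j]=\alpha+\beta C_j$, so that $\Exp[(-1)^{U_i}|Y_j]=\alpha+\beta\,\Exp[C_j|Y_j]$. Both have mean $\alpha+\beta p$. After the square of this mean is subtracted from each side, the claim reduces to $\Var(\Exp[C_j|Y_j])\le(1-z^2)pq$. This is trivial if $pq=0$. Otherwise it follows from the Cauchy--Schwarz inequality, because the denominators below sum to $1$:
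\begin{equation*}
pq-\Var(\Exp[C_j|Y_j])=\Exp[\Var(C_j|Y_j)]=pq\sum_y\frac{W(y|0)W(y|1)}{qW(y|0)+pW(y|1)}\ge pq\,z^2 .
\end{equation*}
Applying~\eqref{eq:erase} to $Y_0,\dots,Y_{\ell-1}$ in turn gives
\begin{equation*}
\eta_i\le\sum_{J\subseteq\{0,\dots,\ell-1\}}(1-z^2)^{|J|}\,z^{2(\ell-|J|)}\,\eta\bigl(U_i\,\big|\,U_0^{i-1},(C_j)_{j\in J}\bigr).
\end{equation*}
If $|J|<d$, then $U_i$ is not a linear combination of $U_0^{i-1}$ and $(C_j)_{j\in J}$. All of these are linear forms in a uniform vector, so $U_i$ is independent of the others and the term vanishes. Each remaining term is at most $(1-z^2)^d$. Hence $\eta_i\le2^\ell(1-z^2)^d\le4^\ell(1-z)^d$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{Ari09} E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~7, pp.~3051--3073, 2009.
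\bibitem{KSU} S.~B.~Korada, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Polar codes: Characterization of exponent, bounds, and constructions,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~12, pp.~6253--6264, 2010. Section numbers refer to arXiv:0901.0536.
\bibitem{AT09} E.~Ar{\i}kan and E.~Telatar, ``On the rate of channel polarization,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2009, arXiv:0807.3806.
\bibitem{TM10} T.~Tanaka and R.~Mori, ``Refined rate of channel polarization,'' 2010, arXiv:1001.2067.
\bibitem{HU10} S.~H.~Hassani and R.~Urbanke, ``On the scaling of polar codes: I. The behavior of polarized channels,'' 2010, arXiv:1001.2766.
\bibitem{HMTU} S.~H.~Hassani, R.~Mori, T.~Tanaka, and R.~Urbanke, ``Rate-dependent analysis of the asymptotic behavior of channel polarization,'' 2011, arXiv:1110.0194.
\bibitem{Tal} I.~Tal, ``A simple proof of fast polarization,'' 2017, arXiv:1704.07179.
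\bibitem{AS} A.~V.~Aho and N.~J.~A.~Sloane, ``Some doubly exponential sequences,'' \emph{Fibonacci Quart.}, vol.~11, pp.~429--437, 1973.
\bibitem{Renyi} A.~R\'enyi, ``On mixing sequences of sets,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~9, pp.~215--228, 1958.
\bibitem{Kor} S.~B.~Korada, ``Polar codes for channel and source coding,'' Ph.D. dissertation, EPFL, Lausanne, 2009.
\bibitem{PW} Y.~Polyanskiy and Y.~Wu, ``Strong data-processing inequalities for channels and Bayesian networks,'' 2015, arXiv:1508.06025.
\bibitem{WD} H.-P.~Wang and I.~Duursma, ``Polar codes' simplicity, random codes' durability,'' 2019, arXiv:1912.08995.
\end{thebibliography}
\end{document}
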